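\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\SynAppx}{\textnormal{\textsc{SynAppx}}}
\newcommand{\res}{\mathrm{Syn}}
\newcommand{\B}{\{0,1\}}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Inapproximability of the shortest reset word\\ without the PCP theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reset word sends all states of a finite automaton to one state. Gawrychowski and Straszak proved that, for each $\eps>0$, the minimum length of such a word in an $n$-state automaton is $\NP$-hard to approximate within $n^{1-\eps}$. Their argument rests on H\aa stad's probabilistically checkable proofs and Zuckerman's extractors. We give a short elementary proof of the same theorem by a direct reduction from Subset Sum, which produces binary automata. Besides the $\NP$-hardness of Subset Sum, the only result we use is Chebyshev's bound on the $m$-th prime.
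\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider a deterministic finite automaton $A=(Q,\Sigma,\delta)$ with $n$ states. A word over $\Sigma$ is a \emph{reset word} if it takes all states of $A$ to the same state, and $A$ is \emph{synchronizing} if it has a reset word. According to the \v{C}ern\'y conjecture, $(n-1)^2$ letters are always enough to reset a synchronizing automaton, whereas the known general bounds are cubic. The surveys~\cite{Szykula,Volkov} describe the state of this question.

For a given automaton, it is $\NP$-hard to compute the length of a shortest reset word~\cite{Eppstein}. On the other hand, a reset word at most $n-1$ times longer than the optimum can be found in polynomial time~\cite{GH}. This paper concerns the theorem of Gawrychowski and Straszak~\cite{GS} that the exponent of $n$ in this ratio cannot be lowered unless $\PTIME=\NP$.

\subsection{Previous work and our results.}
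Constant ratios were ruled out by Berlinkov~\cite{BerlinkovConst}, using an iterated reduction from SAT. A logarithmic lower bound was derived from the hardness of Set Cover by Gerbush and Heeringa~\cite{GH}, and for two letters by Berlinkov~\cite{BerlinkovLog}. Gawrychowski and Straszak~\cite{GS} then reached $n^{1-\eps}$. They start from probabilistically checkable proofs (PCPs) of arbitrarily small amortized free bit complexity~\cite{Hastad,HK} and reduce the error with Zuckerman's extractors~\cite{Zuckerman}. The resulting constraints are turned into an automaton with three letters, which is finally encoded with two. Ryzhikov and Szyku\l a~\cite{RS} adapted this construction to strongly connected automata and to prefix codes. We know of no earlier proof of the theorem that avoids PCPs.

We prove the theorem, for every $\eps>0$ and every alphabet with at least two letters, without PCPs, extractors or alphabet encoding. The gap comes from the fact that zero is divisible by all primes, while a nonzero $\ell$-bit integer is divisible by fewer than $\ell$ of them.

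Several ideas are borrowed. From~\cite{GS} we keep the layout of the automaton, which goes back to~\cite{Eppstein}: disjoint gadgets run different tests on the same word, success leads to a common sink, and failure restarts the gadget. As in~\cite{GS}, the lower bound counts the gadgets that one attempt can satisfy, and a constant number of repetitions makes an overhead negligible. Checking an equation modulo a small prime is classical fingerprinting~\cite{Freivalds}. Lipton~\cite{Lipton} and Condon~\cite{Condon} showed that $\NP$ has randomized verifiers which read a proof once in logarithmic space, and Condon deduced the inapproximability of the max word problem for matrices. Our contribution is to notice that a verifier of this much simpler kind can replace the PCP in~\cite{GS} and still give the optimal exponent. A gadget may read the whole proof, as long as it remembers little of it.

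\subsection{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes the notation and states the two classical results that we rely on. Section~\ref{sec:main} contains the reduction and its analysis.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Synchronizing Automata.}
An automaton $A=(Q,\Sigma,\delta)$ has a finite set of states $Q$, a finite alphabet $\Sigma$ and a total transition function $\delta:Q\times\Sigma\to Q$, which acts on words letter by letter. A \emph{factor} of a word is a run of its consecutive letters. For a synchronizing $A$ we write $\res(A)$ for the minimum length of a reset word. In the notation of~\cite{GS}, the problem is the following.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
$\SynAppx(\Sigma,\alpha)$\\
Input: a synchronizing automaton $A$ with $n$ states and alphabet $\Sigma$.\\
Output: a reset word for $A$ with at most $\alpha(n)\cdot\res(A)$ letters.}}
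\end{center}

A \emph{sink} is a state fixed by every letter. If $A$ has a sink $s$, then its reset words are exactly the words that send every state to $s$. Such an automaton is synchronizing if and only if $s$ is reachable from every state, because the states can then be driven into $s$ one after another. This condition can be checked in polynomial time by graph search.

\subsection{Alphabet Size.}
Adding a letter that acts like an existing one changes neither $n$ nor $\res(A)$. Hardness for $\B$ therefore implies hardness for every larger fixed alphabet, including the alphabet $\{0,1,2\}$ of~\cite[Theorem~5.1]{GS}.

\subsection{Subset Sum and Primes.}
An instance $I$ of Subset Sum is a list of positive integers $a_1,\ldots,a_N,b$ written in binary. For $x\in\B^N$ let
\[
D(x)=a_1x_1+\dots+a_Nx_N-b.
\]
We call $x$ a \emph{solution} if $D(x)=0$.

\begin{theorem}[Karp~\cite{Karp}, see {\cite[Problem SP13]{GJ}}]\label{thm:karp}
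Deciding whether an instance of Subset Sum has a solution is $\NP$-complete.
\end{theorem}

\begin{theorem}[Chebyshev, see {\cite[Theorem~9]{HW}}]\label{thm:chebyshev}
The $m$-th smallest prime is $O(m\log m)$.
\end{theorem}

Throughout, $\ell$ is the total number of bits of $a_1,\ldots,a_N,b$. Thus $N\leq\ell$, and for every $x\in\B^N$ we have $|D(x)|<(b+1)\prod_i(a_i+1)\leq 2^\ell$.

\section{Hardness with Ratio $n^{1-\eps}$}\label{sec:main}

\begin{theorem}[Gawrychowski and Straszak~\cite{GS}]\label{thm:main}
Fix $\eps>0$ and an alphabet $\Sigma$ with $|\Sigma|\geq 2$. If $\PTIME\neq\NP$, then $\SynAppx(\Sigma,n^{1-\eps})$ has no polynomial time algorithm. This remains true if the algorithm only has to output a number between $\res(A)$ and $n^{1-\eps}\cdot\res(A)$.
\end{theorem}

\subsection{Idea.}
With $Np$ states, an automaton can read $x\in\B^N$ and test whether a prime $p$ divides $D(x)$. Suppose that we build such a test for each of the first $m$ primes, where $m$ is much larger than $\ell$, and force a reset word to pass every test at least once. A solution passes all $m$ tests together. Any other $x$ passes fewer than $\ell$ of them, so without a solution at least $m/\ell$ attempts are needed. Ignoring powers of $\ell$ and $\log m$, this is a gap of $m$ with $m^2$ states, which is a ratio of $\sqrt n$.

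To do better, we build a gadget for every $k$-tuple of primes and let it run its $k$ tests one after another. Both the gap and the number of gadgets become $m^k$. A gadget holds only one residue at a time, so its size grows just by a factor of $k$. We get a gap of $m^k$ with $m^{k+1}$ states, and it remains to take a large constant $k$.

\subsection{Construction.}
Fix an integer $k\geq 1$. The constants in the $O$-notation below may depend on $k$. Given an instance $I$, let $\Pi$ be the set of the $\ell^k$ smallest primes. By Theorem~\ref{thm:chebyshev} we have $\max\Pi=O(\ell^{k+1})$, so trial division finds $\Pi$ in polynomial time. Let $M=|\Pi^k|=\ell^{k^2}$.

The automaton $A_I$ has alphabet $\B$. It consists of a sink $s$ and $M$ disjoint gadgets $T_t$, one for each tuple $t=(p_1,\ldots,p_k)\in\Pi^k$. The gadget $T_t$ has a \emph{root} $r_t$ and its own copy of the states
\[
(j,i,z),\qquad 1\leq j\leq k,\quad 1\leq i\leq N,\quad 0\leq z<p_j.
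\]
In the state $(j,i,z)$, the $j$-th test is about to read its $i$-th letter, and $z$ is its running sum modulo $p_j$. The root waits for the letter $1$:
\[
\delta(r_t,0)=r_t,\qquad \delta(r_t,1)=(1,1,0).
\]
For a state $(j,i,z)$ and a letter $c\in\B$, put $z'=(z+ca_i)\bmod p_j$ and
\[
\delta\big((j,i,z),c\big)=
\begin{cases}
(j,i+1,z') & \text{if } i<N,\\
r_t & \text{if } i=N \text{ and } p_j\nmid z'-b,\\
(j+1,1,0) & \text{if } i=N,\ p_j\mid z'-b \text{ and } j<k,\\
s & \text{if } i=N,\ p_j\mid z'-b \text{ and } j=k.
\end{cases}
\]
Figure~\ref{fig:gadget} shows one gadget. Each gadget has at most $1+kN\max\Pi$ states, so the number $n$ of states of $A_I$ satisfies
\begin{equation}\label{eq:size}
M<n=O(M\ell^{k+2}),
\end{equation}
and $A_I$ can be built in time polynomial in $\ell$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  st/.style={circle,draw,minimum size=8mm},
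  bx/.style={draw,minimum height=9mm}]
\node[st] (r) at (0,0) {$r_t$};
\node[bx] (a) at (2.6,0) {$p_1\mid D(v_1)$?};
\node[bx] (b) at (6,0) {$p_2\mid D(v_2)$?};
\node[bx] (c) at (9.4,0) {$p_3\mid D(v_3)$?};
\node[st] (s) at (12.1,0) {$s$};
\path[->] (r) edge[loop above] node {$0$} (r)
          (s) edge[loop above] node {$0,1$} (s)
          (r) edge node[above] {$1$} (a)
          (a) edge node[above] {yes} (b)
          (b) edge node[above] {yes} (c)
          (c) edge node[above] {yes} (s);
\draw (a) -- node[right] {no} (2.6,-1.2);
\draw (b) -- node[right] {no} (6,-1.2);
\draw[->] (c) -- node[right] {no} (9.4,-1.2) -- (0,-1.2) -- (r);
\end{tikzpicture}
\caption{The gadget $T_t$ for $t=(p_1,p_2,p_3)$, together with the sink. The $j$-th box stands for the states $(j,i,z)$ and reads a block $v_j$ of $N$ letters.}
\label{fig:gadget}
\end{figure}

\subsection{Properties of $A_I$.}
Split a word $v\in\B^{kN}$ into blocks $v_1,\ldots,v_k$ of length $N$. We say that $v$ \emph{passes} the tuple $t=(p_1,\ldots,p_k)$ if $p_j$ divides $D(v_j)$ for every $j$.

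\begin{proposition}\label{prop:gadget}
A word leads from $r_t$ to $s$, visiting neither of them in between, if and only if it has the form $1v$, where $v\in\B^{kN}$ passes $t$.
\end{proposition}

\begin{proof}
The only way to leave $r_t$ is to read $1$ and enter $(1,1,0)$. From $(j,1,0)$, neither $r_t$ nor $s$ can be reached in fewer than $N$ steps. If the next $N$ letters form the block $x$, then at the last of them $z'-b\equiv D(x)\pmod{p_j}$. So the automaton returns to $r_t$ if $p_j\nmid D(x)$. Otherwise it moves to $(j+1,1,0)$, or to $s$ when $j=k$. Applying this for $j=1,\ldots,k$ gives the claim.
\end{proof}

A solution lets all gadgets reach the sink at the same time.

\begin{lemma}\label{lemma:yes}
If $I$ has a solution, then $A_I$ is synchronizing and $\res(A_I)\leq 2kN+1$.
\end{lemma}

\begin{proof}
A transition from a state $(j,i,z)$ of $T_t$ either ends in $\{r_t,s\}$ or increases the pair $(j,i)$ lexicographically. There are $kN$ such pairs, and the letter $0$ fixes both $r_t$ and $s$. Hence $0^{kN}$ maps all of $T_t$ into $\{r_t,s\}$.

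Let $v$ consist of $k$ copies of a solution $x$. Since $D(x)=0$, the word $v$ passes every tuple. By Proposition~\ref{prop:gadget}, $1v$ sends every root to $s$, so $0^{kN}1v$ is a reset word.
\end{proof}

Without a solution, each position of a word can serve only a few gadgets.

\begin{lemma}\label{lemma:no}
If $I$ has no solution, then every reset word $w$ of $A_I$ has length at least $M/\ell^k$.
\end{lemma}

\begin{proof}
For each tuple $t$, the run on $w$ that starts in $r_t$ ends in $s$. Apply Proposition~\ref{prop:gadget} to the part of this run between its last visit to $r_t$ and its first visit to $s$. It follows that each of the $M$ tuples is passed by some factor of $w$ of length $kN$.

There are at most $|w|$ factors of this length. Let $v_1\cdots v_k$ be one of them. Since $I$ has no solution, $0<|D(v_j)|<2^\ell$ for every $j$. A product of $\ell$ primes is at least $2^\ell$, so $D(v_j)$ has fewer than $\ell$ prime divisors. The factor therefore passes at most $\ell^k$ tuples, and $M\leq |w|\cdot\ell^k$.
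\end{proof}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $\Sigma=\B$. Suppose that a polynomial time algorithm, given a synchronizing automaton $A$, outputs a number $y$ with $\res(A)\leq y\leq n^{1-\eps}\cdot\res(A)$. An algorithm for $\SynAppx(\B,n^{1-\eps})$ provides such a number, namely the length of its output. We show how to decide Subset Sum in polynomial time.

Set $k=\lceil 6/\eps\rceil$. By~\eqref{eq:size}, the number of states of $A_I$ satisfies $n^\eps>\ell^{\eps k^2}\geq\ell^{6k}$, and so
\[
n^{1-\eps}(2kN+1)=O\!\left(\frac{M\ell^{k+2}\cdot\ell}{\ell^{6k}}\right)=O\!\left(\frac{M}{\ell^{k+1}}\right).
\]
Thus there is a constant $\ell_0$, depending only on $\eps$, such that $\ell\geq\ell_0$ implies
\begin{equation}\label{eq:gap}
n^{1-\eps}(2kN+1)<M/\ell^k.
\end{equation}
Multiplying all numbers of $I$ by $2^{\ell_0}$ preserves its solutions, so we may assume that $\ell\geq\ell_0$.

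Build $A_I$ and check by graph search whether it is synchronizing. If it is not, then $I$ has no solution by Lemma~\ref{lemma:yes}. If it is, run the algorithm on $A_I$ to obtain $y$. When $I$ has a solution, Lemma~\ref{lemma:yes} and~\eqref{eq:gap} give $y<M/\ell^k$. When it has none, Lemma~\ref{lemma:no} gives $y\geq M/\ell^k$. This decides $I$ in polynomial time, and Theorem~\ref{thm:karp} yields $\PTIME=\NP$.
\end{proof}

\begin{remark}
The proof also gives a many-one gap reduction. If $A_I$ is not synchronizing, replace it by a path of $n$ states along which both letters move towards a sink at the end. Its shortest reset word has length $n-1\geq M$. Taking $L=2kN+1$, we see that it is $\NP$-hard to distinguish $\res(A)\leq L$ from $\res(A)>n^{1-\eps}L$, given $L$ and a binary synchronizing automaton $A$ with a sink.
\end{remark}

\end{document}
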